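\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathscr O}
\newcommand{\Lt}{\otimes^{\mathbb L}}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
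\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Tr}{Tr}

\title{Junior elements and Bondal--Orlov reconstruction\\ for orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a converse to the Bondal--Orlov Reconstruction Theorem for smooth proper complex orbifolds. In every dimension, and for arbitrary stabilizer groups, a single stabilizer element of age one forces the derived category to have a non-standard autoequivalence of infinite order. In the other direction, an orbifold with nowhere torsion canonical bundle and no such element is determined by its derived category among all orbifolds. We also prove that derived equivalent orbifolds are $K$-equivalent as soon as one of them has big canonical or anticanonical bundle. In dimension at most three, it follows that the sufficient condition of Ito and Olander for strong reconstruction is necessary. This answers their question about weighted projective stacks.
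\end{abstract}

\tableofcontents

\section{Introduction}

By an \emph{orbifold} we mean a smooth, proper, connected Deligne--Mumford stack $\X$ over $\C$, of positive dimension and with trivial generic stabilizer. Write $D(\X)$ for its bounded derived category of coherent sheaves. All equivalences are $\C$-linear and exact. An equivalence is \emph{standard} if it is composed of an isomorphism of stacks, a twist by a line bundle, and a shift. We ask which orbifolds satisfy the conclusion of the following theorem.

\begin{theorem}[\cite{BO}]
If $X$ is a smooth projective variety with $\omega_X$ or $\omega_X^{-1}$ ample, then every equivalence between $D(X)$ and the derived category of a smooth projective variety is standard.
\end{theorem}

For orbifolds, positivity of the canonical bundle is not enough. The Fano stack $\mathcal P(1,1,2)$ is derived equivalent to the Hirzebruch surface $\mathbb F_2$, and it has spherical twists at its stacky point. Kawamata obtained reconstruction results when the canonical divisor generates the local class groups \cite[\S7]{Kaw04}. He observed, using canonical surfaces as an example, that there are more autoequivalences without this hypothesis \cite{Kaw02}.

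The closest earlier work is that of Ito and Olander \cite{IO}, who treat tame stacks over any field. They call $\omega_\X$ \emph{nowhere torsion} if its pullback along every finite morphism from a smooth projective curve has infinite order. Under this assumption they prove three results.
\begin{enumerate}
\item If $D(\X)\cong D(\Y)$ and $\omega_\Y$ is also nowhere torsion, then $\X\cong\Y$ \cite[Theorem 1.4]{IO}.
\item The group $\Aut D(\X)$ is the semidirect product of the standard autoequivalences with a normal subgroup $\Loc(\X)$ of \emph{local} ones. These preserve supports and are trivial in codimension one \cite[Theorem 1.6]{IO}.
\item If the coarse space is a scheme and $\omega_\X$ is \emph{point-wise $\otimes$-generating}, then every equivalence from $D(\X)$ to the derived category of an orbifold is standard \cite[Theorem 1.7]{IO}.
\end{enumerate}
Let $G_x\subset \GL(V_x)$ be the stabilizer of a closed point $x$, acting on the tangent space. Point-wise $\otimes$-generation means that $G_x\cap\SL(V_x)=1$ for all $x$. Ito and Olander close their paper by asking whether $\Loc(\mathcal P(1,1,n))\ne 1$ whenever this condition fails, that is, whenever $n$ is even.

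Our goal is to relate both halves of the Bondal--Orlov theorem to the junior elements of the McKay correspondence \cite{ItR}. If $g\in G_x$ has eigenvalues $e^{2\pi i a_j}$ on $V_x$, with $0\le a_j<1$, its \emph{age} is $\sum a_j$. It is \emph{junior} if its age is $1$. We say that $\X$ \emph{has a junior element} if some $G_x$ contains one. Our first main result has no hypothesis on the dimension, the canonical bundle, the stabilizer groups, or the geometry of the stacky locus.

\begin{theorem}[See Theorem \ref{thm-twist}]\label{intro-converse}
Let $\X$ be an orbifold which has a junior element. Then $D(\X)$ has an autoequivalence $\Phi$ which preserves supports and is the identity away from a closed subset of codimension at least two, such that $\Phi^m$ is non-standard for every $m\neq0$.
\end{theorem}

Our second main result removes the hypothesis on $\Y$ in (i) above.

\begin{theorem}[See Theorems \ref{thm-DK} and \ref{thm-partner}]\label{intro-partner}
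Let $\X,\Y$ be orbifolds with coarse spaces $X,Y$, and suppose $D(\X)\cong D(\Y)$.
\begin{enumerate}
\item If $\omega_\X$ is big, anti-big, or nowhere torsion, then $\X$ and $\Y$ are $K$-equivalent.
\item If $\omega_\X$ is nowhere torsion, the $K$-equivalence is a morphism $Y\to X$.
\item If $\omega_\X$ is nowhere torsion and $\X$ has no junior element, then $\Y\cong\X$.
\end{enumerate}
\end{theorem}

Part (i) is Kawamata's implication from derived equivalence to $K$-equivalence, with no condition on local class groups and with stabilizers allowed in codimension one. Together, the two theorems give the following.

\begin{corollary}[See Section \ref{subsec-strong}]\label{intro-cor}
Let $\X$ be an orbifold with nowhere torsion canonical bundle. Consider the following conditions.
\begin{enumerate}
\item Every equivalence between $D(\X)$ and the derived category of an orbifold is standard.
\item $\Loc(\X)=1$.
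\item $\X$ has no junior element.
\item $\omega_\X$ is point-wise $\otimes$-generating.
\end{enumerate}
In every dimension, (i) $\Leftrightarrow$ (ii) $\Rightarrow$ (iii). If $\dim\X\le3$ and the coarse space is a scheme, all four conditions are equivalent.
\end{corollary}

In particular, the question of Ito and Olander has a positive answer. In dimension at least four we do not obtain a group-theoretic characterization of (ii). The evident candidate (iii) fails: Example \ref{ex-terminal} is a Fano orbifold of dimension four with no junior element and with $\Loc(\X)$ infinite. We also do not compute the whole group $\Loc(\X)$.

Here is the idea of Theorem \ref{intro-converse}. A junior element $g$ gives a spherical object in the sense of \cite{ST} on the normal slice to its fixed locus, modulo $\langle g\rangle$. However, the fixed loci of different junior elements meet, and the stabilizers at their intersections are arbitrary. We use the classification of irreducible Lie algebras containing a nilpotent of rank one to show that overlapping loci merge into a locus whose normal slice carries a spherical object or a $\mathbb P$-object in the sense of \cite{HT}. The loci of maximal codimension then meet like the factors of a product. A single formula $I\otimes_\Lambda I$, for a canonical ideal $I$ in the skew group algebra $\Lambda$, handles both kinds of twist and all the crossings. It defines a coherent sheaf, so it can be glued by descent.

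The use of idempotent ideals as tilting bimodules comes from \cite{IR} and \cite{DW}; see \cite{God} for abelian subgroups of $\SL_3$. Twists at points of type $A_n$ are studied in \cite{IU} and \cite[\S4.7]{IO}, and twists along the small diagonal in a symmetric power of a surface are constructed in \cite{Kru}. The proof of Theorem \ref{intro-partner} adapts Kawamata's analysis of the support of the kernel \cite{Kaw02}. We add a comparison of Serre traces, which controls the stabilizers in codimension one, and a Jacobian computation of Reid--Tai type.

\section{Twisting subgroups}

This section treats linear quotients. In Section \ref{subsec-def} we define a class of finite groups which contains the cyclic groups generated by junior elements and is closed under merging. In Section \ref{subsec-tilt} we attach tilting bimodules to these groups.

\subsection{Definition and basic properties}\label{subsec-def}

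Let $V$ be a finite-dimensional complex vector space. For a finite subgroup $H\subset\GL(V)$, let $N_H\subset V$ be the sum of the images of the operators $h-1$ for $h\in H$. It is the orthogonal complement of $V^H$ for any $H$-invariant Hermitian inner product.

\begin{definition}
We say that $H$ is \emph{twisting} if $H\neq1$ and one of the following holds.
\begin{itemize}
\item[(S)] $\dim N_H\ge3$ and $(\wedge^\bullet N_H)^H=\C\oplus\wedge^{\rm top}N_H$.
\item[(P)] The algebra $(\wedge^\bullet N_H)^H$ is generated by a non-degenerate element of $\wedge^2N_H$.
\end{itemize}
\end{definition}

In both cases $H\subset\SL(V)$ and $\dim N_H\ge2$.

\begin{lemma}\label{lem-junior}
The cyclic group generated by a junior element is twisting.
\end{lemma}

\begin{proof}
Let $H=\langle g\rangle$. The eigenvalues of $g$ on $N_H$ are $e^{2\pi i a_j}$ with $0<a_j<1$ and $\sum a_j=1$. No proper non-empty subsum is an integer, so the invariants are $\C\oplus\wedge^{\rm top}N_H$. Thus $H$ has type (P) if $\dim N_H=2$ and type (S) otherwise.
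\end{proof}

We use the following classical theorem: \emph{a Lie subalgebra of $\mathfrak{sl}(N)$ which acts irreducibly on $N$ and contains a nilpotent $u$ of rank one is either $\mathfrak{sl}(N)$, or $\mathfrak{sp}(N)$ for some symplectic form.} Such a subalgebra is semisimple and is normalized by the unipotent pseudo-reflection $1+u$, so this is a case of \cite[Theorem 1.4]{Kat}.

\begin{prop}\label{prop-merge}
Let $G\subset\GL(V)$ be finite, and fix a $G$-invariant Hermitian inner product. If $H,H'\subset G$ are twisting and $N_H$ is not orthogonal to $N_{H'}$, then $\Gamma=\langle H,H'\rangle$ is twisting.
\end{prop}

\begin{proof}
Put $N=N_\Gamma=N_H+N_{H'}$. Let $\mathfrak g_H$ be $\mathfrak{sl}(N_H)$ in type (S), and the Lie algebra $\mathfrak{sp}(N_H)$ preserving the invariant bivector in type (P). Let it act by zero on $N^H$. By the invariant theory of these two Lie algebras,
\[
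(\wedge^\bullet N)^H=\wedge^\bullet(N^H)\otimes(\wedge^\bullet N_H)^H=(\wedge^\bullet N)^{\mathfrak g_H}.
\]
The same holds for $H'$. Hence $(\wedge^\bullet N)^\Gamma=(\wedge^\bullet N)^{\mathfrak g}$, where $\mathfrak g\subset\mathfrak{sl}(N)$ is generated by $\mathfrak g_H$ and $\mathfrak g_{H'}$.

Let $W\subset N$ be a non-zero $\mathfrak g$-submodule. Since $N_H$ is a non-trivial irreducible $\mathfrak g_H$-module, $W$ either contains $N_H$ or is orthogonal to it. The same applies to $N_{H'}$. As $W$ is not orthogonal to both, it contains one of them. It is then not orthogonal to the other, so $W=N$. Thus $\mathfrak g$ acts irreducibly. It contains a nilpotent of rank one, because $\mathfrak g_H$ does. So $\mathfrak g$ is $\mathfrak{sl}(N)$ or $\mathfrak{sp}(N)$, and $\Gamma$ is twisting.
\end{proof}

\begin{corollary}\label{cor-product}
Let $\Gamma_1,\dots,\Gamma_s$ be distinct maximal twisting subgroups of $G$. They generate a direct product $\Gamma_1\times\dots\times\Gamma_s$, and
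\[
V=V_0\oplus N_{\Gamma_1}\oplus\dots\oplus N_{\Gamma_s},
\]
where $\Gamma_i$ acts trivially on every summand other than $N_{\Gamma_i}$.
\end{corollary}

\begin{proof}
The subspaces $N_{\Gamma_i}$ are pairwise orthogonal by Proposition \ref{prop-merge}.
\end{proof}

\subsection{Tilting bimodules}\label{subsec-tilt}

The skew group algebra $\Lambda=\C[V]\rtimes G$ is Noetherian of finite global dimension. Write $D(\Lambda)$ for the bounded derived category of finitely generated left modules. Let $P$ be a $\Lambda$-bimodule which is central and finite over $\C[V]^G$. We call $P$ \emph{tilting} if it generates $D(\Lambda)$ as a thick subcategory and the map
\[
\rho:\Lambda\longrightarrow\RHom_\Lambda(P,P),\qquad \lambda\longmapsto(p\mapsto p\lambda),
\]
is an isomorphism. In this case $P\Lt_\Lambda-$ is an autoequivalence of $D(\Lambda)$. Both it and its inverse $\RHom_\Lambda(P,-)$ preserve supports in $V/G$.

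For $H\subset G$, put $\varepsilon_H=|H|^{-1}\sum_{h\in H}h$. For a character $\chi$ of $G$, let $k_\chi$ be the corresponding one-dimensional module supported at the origin. For the trivial character we write $k$, which we also regard as a bimodule.

\begin{prop}\label{prop-one}
Let $\Gamma\subset\GL(N)$ be twisting, with $N=N_\Gamma$ of dimension $c$. Put
\[
\Lambda=\C[N]\rtimes\Gamma,\qquad e=1-\varepsilon_\Gamma,\qquad I=\Lambda e\Lambda,\qquad P=I\otimes_\Lambda I,
\]
where the tensor product is underived. Then $P$ is tilting and $P\Lt_\Lambda k\cong k[d]$, where $d=c-1$ in type (S) and $d=c$ in type (P).
\end{prop}

\begin{proof}
In $\Lambda/I$ every element of $\Gamma$ equals $1$. Since $N^\Gamma=0$, every linear function vanishes there, so $\Lambda/I=k$. In particular, a module killed by $e$ is a direct sum of copies of $k$. The Koszul resolution and the inclusion $\Gamma\subset\SL(N)$ give
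\begin{equation}\label{eq-koszul}
\Ext_\Lambda^\bullet(k,k)=(\wedge^\bullet N)^\Gamma,\qquad \RHom_\Lambda(k,M)\cong k\Lt_\Lambda M[-c].
\end{equation}
The first equality is one of algebras. The same statements hold for right modules, and $\Tor^\Lambda_i(k,k)$ is dual to $\Ext^i_\Lambda(k,k)$.

Since $I^2=I$ and $\Tor_1^\Lambda(k,I)=\Tor_2^\Lambda(k,k)$, multiplication gives an exact sequence of bimodules
\begin{equation}\label{eq-P}
0\to\Tor_2^\Lambda(k,k)\to P\to I\to0.
\end{equation}
The left term is $0$ in type (S) and $k$ in type (P). Hence multiplication $P\to\Lambda$ induces isomorphisms $Pe\cong\Lambda e$ and $eP\cong e\Lambda$.

\emph{Step 1: $P\Lt_\Lambda k\cong k[d]$.} The cohomology of this complex is killed by $e$, because $eP\cong e\Lambda$. It therefore suffices to compute the dimensions of the dual spaces $\Ext^i(P,k)$, taken over right modules. For $i\ge0$ we have $\Ext^i(I,k)=\Ext^{i+1}(k,k)$. In type (S) this proves the claim.

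In type (P), the sequence \eqref{eq-P} does not split as a sequence of right modules, since $P=PI$. Its class is thus a non-zero element $t\in\Ext^1(I,k)=\Ext^2(k,k)$, and
\[
\Ext^\bullet(k,k)=\C[t]/(t^{c/2+1}).
\]
The connecting map $\Ext^i(k,k)\to\Ext^{i+1}(I,k)=\Ext^{i+2}(k,k)$ is multiplication by $t$, up to sign. The long exact sequence shows that $\Ext^\bullet(P,k)$ is one-dimensional and lies in degree $c$. This proves the claim. By symmetry, $k\Lt_\Lambda P\cong k[d]$ as well.

\emph{Step 2: $\rho$ is an isomorphism.} Let $C\in D(\Lambda)$ be its cone. Here $\Lambda$ acts on $\RHom_\Lambda(P,P)$ through its right action on the first argument. We have
\[
e\RHom_\Lambda(P,P)=\RHom_\Lambda(Pe,P)=eP=e\Lambda,
\]
where the second identification is evaluation at $e\otimes e$. Under these identifications $e\rho$ is the identity. So $eC=0$, and the cohomology modules of $C$ are sums of copies of $k$.

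By \eqref{eq-koszul} and Step 1, both $\RHom_\Lambda(k,\Lambda)$ and
\[
\RHom_\Lambda(k,\RHom_\Lambda(P,P))=\RHom_\Lambda(k[d],P)=k\Lt_\Lambda P[-c-d]
\]
are concentrated in degree $c$. Thus $\RHom_\Lambda(k,C)$ is concentrated in degrees $c-1$ and $c$.

Suppose $C\ne0$, and let $a\le b$ be the lowest and highest degrees of its cohomology. As $k$ has projective dimension $c$,
\[
\Hom(k,C[a])=\Hom(k,H^aC)\neq0,\qquad \Hom(k,C[b+c])=\Ext^c(k,H^bC)\ne0.
\]
These two degrees differ by at least $c\ge2$, a contradiction.

\emph{Step 3: $P$ generates.} Since $k$ is perfect, the thick subcategory generated by $P$ contains $P\Lt_\Lambda k=k[d]$. By \eqref{eq-P} it contains $I$, and hence $\Lambda$.
\end{proof}

\begin{prop}\label{prop-many}
Let $G\subset\GL(V)$ be finite and let $\T$ be a conjugation-invariant set of maximal twisting subgroups. Put
\[
\Lambda=\C[V]\rtimes G,\qquad e=\prod_{\Gamma\in\T}(1-\varepsilon_\Gamma),\qquad I=\Lambda e\Lambda,\qquad P=I\otimes_\Lambda I.
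\]
Then $P$ is tilting. If $\T\ne\emptyset$, there is an integer $d>0$ with the following property. For each character $\chi$ of $G$ which is trivial on all members of $\T$, we have $P\Lt_\Lambda k_\chi\cong k_{\chi'}[d]$, where $\chi'$ is another such character.
\end{prop}

\begin{proof}
Write $\T=\{\Gamma_1,\dots,\Gamma_s\}$, and let $\Lambda_i,I_i,P_i,d_i$ be the data attached by Proposition \ref{prop-one} to $\Gamma_i\subset\GL(N_{\Gamma_i})$. Put $\Lambda_0=\C[V]\rtimes\prod\Gamma_i$, $I_0=\Lambda_0e\Lambda_0$ and $P_0=I_0\otimes_{\Lambda_0}I_0$. By Corollary \ref{cor-product},
\[
\Lambda_0=\C[V_0]\otimes\bigotimes_{i=1}^s\Lambda_i,\qquad I_0=\C[V_0]\otimes\bigotimes_{i=1}^s I_i,\qquad P_0=\C[V_0]\otimes\bigotimes_{i=1}^s P_i.
\]
By the K\"unneth formula, $P_0$ is tilting and sends $k$ to $k[d]$, where $d=\sum d_i$.

The group $G$ normalizes $\Lambda_0$ and commutes with $e$. Choosing coset representatives $g$, we get $\Lambda=\bigoplus\Lambda_0g$ and $I=\bigoplus I_0g=\bigoplus gI_0$. Thus $I=I_0\otimes_{\Lambda_0}\Lambda=\Lambda\otimes_{\Lambda_0}I_0$. It follows that the natural map $P_0\to P$ induces isomorphisms
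\[
\Lambda\otimes_{\Lambda_0}P_0\cong P\cong P_0\otimes_{\Lambda_0}\Lambda.
\]
The first shows that $P$ generates $D(\Lambda)$. Together they identify $\rho$ with the adjunction unit
\[
\Lambda\to\RHom_{\Lambda_0}(P_0,P_0\otimes_{\Lambda_0}\Lambda),
\]
which is an isomorphism because $P_0$ is tilting and $\Lambda$ is free over $\Lambda_0$. Finally, the second isomorphism shows that $P\Lt_\Lambda k_\chi$ restricts to the $\Lambda_0$-complex $P_0\Lt_{\Lambda_0}k=k[d]$.
\end{proof}

\section{Local autoequivalences of orbifolds}

We now glue the bimodules of Proposition \ref{prop-many} and prove Theorem \ref{intro-converse}. Section \ref{subsec-conv} fixes notation, Section \ref{subsec-kernel} constructs the kernel, and Section \ref{subsec-equiv} shows that it defines an equivalence.

\subsection{Conventions on orbifolds}\label{subsec-conv}

Let $\X$ be an orbifold. Its coarse space $X$ is a normal proper algebraic space. For a closed point $x$ and an irreducible representation $\xi$ of $G_x$, let $\kappa(x,\xi)$ be the corresponding simple sheaf. These sheaves form a spanning class of $D(\X)$. The Serre functor is $-\otimes\omega_\X[\dim\X]$, and Fourier--Mukai functors have left and right adjoints given by the usual kernels; see \cite{Nir} and \cite{HP}. We write $D_x(\X)$ for the subcategory of objects supported at $x$. It is unchanged on passing to an \'etale neighborhood of $x$ in $X$ \cite[Example 5.6]{HR}.

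A \emph{chart} consists of an affine scheme $U$, \'etale morphisms $U\to X$ and $U\to V/G$, and an isomorphism
\[
\X_U:=\X\times_XU\cong[\Spec S/G],\qquad \Spec S=U\times_{V/G}V,
\]
over $U$. Here $(G,V)=(G_x,V_x)$ for some closed point $x$. By \cite[Lemma 2.2.3]{AV} and Luna's fundamental lemma, every closed point $x$ has a chart with a point $u\in U$ which is the only point over $x$ and the only point over $0\in V/G$. An affine scheme \'etale over a chart is again a chart.

On a chart put $\Lambda_U=S\rtimes G$. Coherent sheaves on $\X_U$ are finitely generated $\Lambda_U$-modules. Coherent sheaves on $\X_U\times_U\X_U$ are finitely generated $\OO(U)$-central bimodules. The sheaf $\Delta_*\OO$ corresponds to $\Lambda_U$, and its coherent subsheaves correspond to two-sided ideals. Convolution corresponds to the tensor product over $\Lambda_U$.

\subsection{The kernel}\label{subsec-kernel}

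Assume that some stabilizer of $\X$ contains a twisting subgroup. Let $c$ be the maximum of $\dim N_H$, taken over all closed points $x$ and all twisting subgroups $H\subset G_x$. Define
\[
\T_x=\{\Gamma\subset G_x\text{ maximal twisting}:\dim N_\Gamma=c\},\qquad e_x=\prod_{\Gamma\in\T_x}(1-\varepsilon_\Gamma).
\]
By Corollary \ref{cor-product}, $e_x$ is a central idempotent of $\C[G_x]$. It equals $1$ when $\T_x$ is empty.

\begin{definition}
A sheaf of finite length on $\X$, or on $\X_U$ for $U$ \'etale over $X$, is \emph{marked} if each of its composition factors $\kappa(y,\xi)$ satisfies $e_y\xi=0$.
\end{definition}

The next lemma is where the maximality of $c$ is used.

\begin{lemma}\label{lem-marked}
Consider a chart with $(G,V)=(G_x,V_x)$. A $\Lambda_U$-module $M$ of finite length is marked if and only if $e_xM=0$.
\end{lemma}

\begin{proof}
We may assume that $M$ is supported on the orbit of one point $w\in\Spec S$, so that $M=\bigoplus_{w'\in Gw}M_{w'}$. Let $y\in X$ and $v\in V$ be the images of $w$. The points $w$ and $v$ have the same stabilizer, and the representation $(G_y,V_y)$ is identified with $(G_v,V)$. The module $M$ is marked exactly when $e_yM_w=0$.

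We claim that
\[
\T_y=\{\Gamma\in\T_x:\Gamma\subset G_v\}.
\]
The inclusion $\supset$ is clear. Given $\Gamma'\in\T_y$, choose a maximal twisting subgroup $\Gamma\subset G$ containing it. Then $N_{\Gamma'}\subset N_\Gamma$ and $\dim N_\Gamma\le c$, so these spaces are equal. Hence $v\in V^{\Gamma'}=V^\Gamma$. Thus $\Gamma\subset G_v$ and $\Gamma=\Gamma'$, proving the claim.

We can therefore write $e_x=e'e_y$, where $e'$ is the product of the $1-\varepsilon_\Gamma$ for $\Gamma\in\T_x\setminus\T_y$. By Corollary \ref{cor-product}, a product of elements from distinct members of $\T_x$ fixes $v$ only if each factor does. So for $m\in M_w$, the component of $e'm$ in $M_w$ is
\[
\prod_{\Gamma\in\T_x\setminus\T_y}\left(1-\frac{\varepsilon_{\Gamma\cap G_v}}{[\Gamma:\Gamma\cap G_v]}\right)m.
\]
Each index is greater than one, so each factor is invertible. Hence $e'$ is injective on $M_w$, and $e_xM_w=0$ if and only if $e_yM_w=0$. Since $e_x$ commutes with $G$, the condition $e_xM_w=0$ is equivalent to $e_xM=0$.
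\end{proof}

\begin{construction}\label{con-kernel}
On a chart as above, put $I_U=\Lambda_Ue_x\Lambda_U$. By Lemma \ref{lem-marked}, this ideal kills every marked module. The modules $\Lambda_U/(I_U+\mathfrak m^j\Lambda_U)$, for maximal ideals $\mathfrak m\subset\OO(U)$ and $j\geq1$, are marked. By Krull's intersection theorem, $I_U$ is therefore the common annihilator of all marked modules.

Equivalently, $I_U$ corresponds to the largest coherent subsheaf $\mathscr J\subset\Delta_*\OO$ on $\X_U\times_U\X_U$ such that the natural map
\[
p_{1*}(\mathscr J\otimes p_2^*M)\to M
\]
vanishes for every marked $M$. This description depends only on $U\to X$. The formula $I_U=\Lambda_Ue_x\Lambda_U$ shows that the subsheaf is compatible with affine \'etale base change. The subsheaves attached to two charts thus agree on their overlap. They descend to a coherent subsheaf $\mathscr I\subset\Delta_*\OO_\X$ on $\X\times_X\X$.

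Define
\[
\mathscr P=p_{13*}(p_{12}^*\mathscr I\otimes p_{23}^*\mathscr I),
\]
using underived operations on $\X\times_X\X\times_X\X$. On a chart, $\mathscr P$ corresponds to $I_U\otimes_{\Lambda_U}I_U$. This is the pullback, along the flat map $U\to V/G$, of the bimodule of Proposition \ref{prop-many} with $\T=\T_x$. Since $X$ is separated, we may regard $\mathscr P$ as a coherent sheaf on $\X\times\X$.
\end{construction}

\subsection{The autoequivalence}\label{subsec-equiv}

By Lemma \ref{lem-junior}, the following result contains Theorem \ref{intro-converse}.

\begin{theorem}\label{thm-twist}
Let $\X$ be an orbifold such that some stabilizer contains a twisting subgroup. The Fourier--Mukai functor $\Phi$ with kernel $\mathscr P$ is an autoequivalence of $D(\X)$ with the following properties.
\begin{enumerate}
\item It preserves each subcategory $D_x(\X)$, and hence preserves supports.
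\item It is the identity over an open substack whose complement has codimension at least two. This substack contains every $x$ with $G_x\cap\SL(V_x)=1$.
\item For every $m\ne0$, the functor $\Phi^m$ is non-standard.
\end{enumerate}
In particular, if $\omega_\X$ is nowhere torsion, then $\Phi$ is an element of infinite order in $\Loc(\X)$.
\end{theorem}

\begin{proof}
The kernel is a sheaf on $\X\times_X\X$. By base change and the projection formula, on each chart we have
\begin{equation}\label{eq-local}
\Phi(F)|_{\X_U}\cong(I_U\otimes_{\Lambda_U}I_U)\Lt_{\Lambda_U}F|_{\X_U},
\end{equation}
naturally in $F$. So $\Phi$ maps $D_x(\X)$ to itself. A chart centered at $x$ identifies $D_x(\X)$ with the subcategory of $D(\C[V_x]\rtimes G_x)$ supported at the origin. By Proposition \ref{prop-many}, $\Phi$ restricts to an autoequivalence of $D_x(\X)$.

The subcategories at distinct points are orthogonal. Thus $\Phi$ is bijective on all Ext groups between the sheaves $\kappa(x,\xi)$. These form a spanning class and $\Phi$ has both adjoints, so $\Phi$ is fully faithful by \cite[Theorem 2.3]{Bri}. Its image is admissible and contains the spanning class, so it is all of $D(\X)$. This proves that $\Phi$ is an equivalence, and it proves (i).

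On a chart, $\Lambda_U/I_U$ is supported over the union of the subspaces $V^\Gamma$ for $\Gamma\in\T_x$. These have codimension $c\ge2$, and each of their points is fixed by a non-trivial subgroup of $\SL(V)$. Away from them, $\mathscr P\to\Delta_*\OO_\X$ is an isomorphism. This proves (ii).

Choose $x$ with $\T_x\ne\emptyset$. By Proposition \ref{prop-many}, the object $\Phi^m(\kappa(x,1))$ is concentrated in degree $-md$ for $m>0$, where $d>0$. On the other hand, $\Phi^m$ fixes the skyscraper sheaf at a general point. A standard equivalence shifts all sheaves by the same amount, so neither $\Phi^m$ nor its inverse is standard. The last assertion follows from (i), (ii) and the description of $\Loc(\X)$ in \cite[\S4.4]{IO}.
\end{proof}

\section{Bondal--Orlov reconstruction for orbifolds}

In Sections \ref{subsec-DK} and \ref{subsec-weak} we prove Theorem \ref{intro-partner}. We combine it with Theorem \ref{thm-twist} in Section \ref{subsec-strong}, and give examples in Section \ref{subsec-ex}.

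\subsection{Derived equivalence and $K$-equivalence}\label{subsec-DK}

Let $\X,\Y$ be orbifolds. Write $X^\circ\subset X$ and $Y^\circ\subset Y$ for the open loci with trivial stabilizer. Fix an integer $r>0$ divisible by the orders of all stabilizers. Then $\omega_\X^{\otimes r}$ descends to the line bundle
\[
L_X=\OO_X\Big(rK_X+r\sum_D(1-1/m_D)D\Big),
\]
where $m_D$ is the order of the generic stabilizer along the prime divisor $D$. It is naturally a sheaf of rational $r$-canonical forms. Define $L_Y$ in the same way. A birational map $Y\dashrightarrow X$ is a \emph{$K$-equivalence} if the pullbacks of $L_X$ and $L_Y$ to a common resolution are equal as sheaves of rational forms.

A \emph{torsion curve} on $\X$ is a finite morphism from a smooth projective curve along which $\omega_\X$ pulls back to a torsion line bundle. If $\omega_\X$ is big or anti-big, then by Kodaira's lemma a general point lies on no curve of degree zero. So the following theorem includes all the cases of Theorem \ref{intro-partner}(i).

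\begin{theorem}\label{thm-DK}
Suppose that some closed point of $\X$ lies on no torsion curve. Then every equivalence $\Psi:D(\Y)\to D(\X)$ induces a $K$-equivalence $f:Y\dashrightarrow X$. If $\omega_\X$ is nowhere torsion, then $f$ is a morphism.
\end{theorem}

\begin{proof}
By \cite[Theorems 1.1 and 1.3]{Pen}, the stacks have the same dimension $n$, and every equivalence between their derived categories has a Fourier--Mukai kernel, unique up to isomorphism. Let $K$ be the kernel of $\Psi$. Since $\Psi$ commutes with Serre functors, uniqueness gives an isomorphism
\[
\beta:K\otimes\omega_\Y\longrightarrow K\otimes\omega_\X
\]
on $\Y\times\X$. Let $Z\subset Y\times X$ be the support of $K$. Its fibers over closed points $y\in Y^\circ$ and $x\in X^\circ$ are the supports of $\Psi(\OO_y)$ and $\Psi^{-1}(\OO_x)$. These objects have endomorphism ring $\C$, so the fibers are non-empty and connected.

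\emph{Step 1: every integral curve in a fiber of $Z\to Y$ is the image of a torsion curve on $\X$.} Cover the curve by a finite morphism $C\to\Y\times\X$ from a smooth projective curve. Some cohomology sheaf of $K$ has support containing the image. Its pullback modulo torsion is a non-zero vector bundle $E$ on $C$, and $\beta$ gives $E\otimes\omega_\Y|_C\cong E\otimes\omega_\X|_C$. Taking determinants shows that $(\omega_\X\otimes\omega_\Y^{-1})|_C$ is torsion. Since $C$ maps to a point of $Y$, the bundle $\omega_\Y^{\otimes r}|_C$ is trivial. This proves the claim.

\emph{Step 2: the birational map.} Let $Z_0$ be an irreducible component of $Z$ dominating $X$. Suppose the general fiber of $Z_0$ over its image in $Y$ has positive dimension. Then every point of $Z_0$ lies on a curve contracted in $Y$. Since $Z_0\to X$ is surjective, Step 1 puts every point of $\X$ on a torsion curve, contrary to assumption. So $\dim Z_0=n$, and $Z_0$ is generically finite and dominant over both $X$ and $Y$.

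This applies to every component dominating $X$. The general fiber of $Z\to X$ is therefore finite and connected. Hence $Z_0$ is unique and birational to $X$. A general point $(y,x)\in Z_0$ lies on no other component of $Z$, so it is isolated in its fiber over $Y$. By connectedness it is the whole fiber. Thus $Z_0$ is the graph of a birational map $f:Y\dashrightarrow X$.

For general $y$, the object $\Psi(\OO_y)$ is supported at $f(y)$, has endomorphism ring $\C$, and has no negative self-extensions. It is thus a shift of $\OO_{f(y)}$ by \cite[Lemma 4.5]{Huy}. After shifting $\Psi$, there is a dense open subscheme $Y'\subset Y^\circ$, mapping isomorphically onto an open subset of $X^\circ$, over which $K$ is a line bundle on the graph of $f$. This is the local argument of \cite[Lemma 3.31 and Corollary 5.23]{Huy}.

\emph{Step 3: comparison with the Jacobian.} Over $Y'$, the map $\beta$ is given by an isomorphism $b:\omega_{Y'}\to f^*\omega_{X^\circ}$. We claim that $b$ is a constant multiple of the inverse of pullback of forms.

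Write $S_\X,S_\Y$ for the Serre functors. There is a canonical natural isomorphism $\alpha:\Psi S_\Y\to S_\X\Psi$ satisfying
\[
\Tr_\X(\alpha_F\circ\Psi(u))=\Tr_\Y(u)\qquad\text{for all }u:F\to S_\Y F.
\]
The isomorphism induced by $\beta$ differs from $\alpha$ by a natural automorphism of the identity functor of $D(\Y)$. This automorphism acts on $\OO_\Y$ by a scalar $\lambda\ne0$. By naturality for $\OO_\Y\to\OO_y$, it acts by the same scalar on $\OO_y$ for every $y\in Y'$.

Now $\Hom(\OO_y,S_\Y\OO_y)=\wedge^nT_y\otimes\omega_y$, and the Serre trace is the evaluation pairing, up to a universal sign. The same holds at $f(y)$. By Step 2, $\Psi$ acts on $\Ext^1(\OO_y,\OO_y)=T_y$ by $df$, and hence on $\Ext^n$ by $\wedge^ndf$. Therefore
\[
\langle\wedge^ndf(\tau),\,b_y(\eta)\rangle=\pm\lambda\langle\tau,\eta\rangle\qquad(\tau\in\wedge^nT_y,\ \eta\in\omega_y),
\]
with a sign independent of $y$. This proves the claim.

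\emph{Step 4: $K$-equivalence.} Let $W\to Z_0$ be a resolution. Choose a finite surjection $T\to W$, with $T$ normal and integral, such that $T\to Y\times X$ lifts to $\Y\times\X$. The double dual of the pullback of $H^0(K)$ to $T$ is a reflexive sheaf of rank one, so its endomorphism sheaf is $\OO_T$. Consequently $\beta$ induces an isomorphism $\omega_\Y|_T\cong\omega_\X|_T$ extending $b$.

By Step 3, the natural rational identification of $L_Y$ with $L_X$ is therefore an isomorphism on $T$. It is then an isomorphism on $W$, so $f$ is a $K$-equivalence.

Finally, if $\omega_\X$ is nowhere torsion, Step 1 shows that $Z_0\to Y$ is finite. It is birational and $Y$ is normal, so it is an isomorphism and $f$ is a morphism.
\end{proof}

The following settles a case of the problem on orbifold Hodge numbers studied in \cite{Pop}.

\begin{corollary}
If $D(\X)\cong D(\Y)$ and $\omega_\X$ is big, anti-big, or nowhere torsion, then $\X$ and $\Y$ have the same orbifold Hodge numbers.
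\end{corollary}

\begin{proof}
Smooth proper Deligne--Mumford stacks which are $K$-equivalent have the same orbifold Hodge numbers \cite{Yas}.
\end{proof}

\subsection{Reconstruction: Weak form}\label{subsec-weak}

\begin{lemma}\label{lem-divisor}
Let $f:Y\to X$ be a morphism which is a $K$-equivalence of the orbifolds $\Y$ and $\X$. If $f$ contracts a prime divisor $E$, then $\X$ has a junior element.
\end{lemma}

\begin{proof}
Let $y$ be a general point of $E$, and put $x=f(y)$. Analytically near $x$, the stack $\X$ is $[B/G_x]$ for an invariant ball $B\subset V_x$. Choose a small polydisc $Q$, with coordinates $(t,z_2,\dots,z_n)$, and an \'etale map $Q\to\Y$ centered at $y$. We may arrange that the preimage of $E$ is $\{t=0\}$, that $Q$ maps into $B/G_x$, and that $\{t\ne0\}$ maps into $X^\circ$.

The map on $\{t\ne0\}$ lifts to a multivalued map $\varphi$ to $B$, with monodromy $g\in G_x$. After the substitution $t=s^r$ it is single-valued and bounded, so it extends across $s=0$. Choose linear coordinates on $V_x$ in which $g$ is diagonal, with eigenvalues $e^{2\pi ia_j}$ and $0\le a_j<1$. Then $\varphi_j=t^{a_j}h_j$ with $h_j$ holomorphic on $Q$. Since $d\varphi_j=t^{a_j}(a_jh_j\,dt/t+dh_j)$, we obtain
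\[
d\varphi_1\wedge\dots\wedge d\varphi_n=t^{\age(g)-1}\,h\;dt\wedge dz_2\wedge\dots\wedge dz_n
\]
with $h$ holomorphic.

The $r$th powers of the coordinate volume forms generate $L_X$ and $L_Y$. By $K$-equivalence, $(t^{\age(g)-1}h)^r$ is a unit. So $1-\age(g)$ is the vanishing order of $h$ along $t=0$, and $\age(g)$ is $0$ or $1$. If it is $0$, then $\varphi:Q\to B$ is single-valued with invertible Jacobian. This is impossible because $E$ is contracted. Hence $g$ is junior.
\end{proof}

\begin{theorem}\label{thm-partner}
Suppose that $\omega_\X$ is nowhere torsion and that $\X$ has no junior element. Then every orbifold $\Y$ with $D(\Y)\cong D(\X)$ is isomorphic to $\X$.
\end{theorem}

\begin{proof}
Theorem \ref{thm-DK} gives a morphism $f:Y\to X$ which is a $K$-equivalence. By Lemma \ref{lem-divisor}, it is an isomorphism in codimension one. The equality $f^*L_X=L_Y$ shows that corresponding divisors have generic stabilizers of the same order. In codimension one an orbifold is the root stack determined by these orders. So $f$ lifts to an isomorphism between open substacks of $\Y$ and $\X$ whose complements have codimension at least two.

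A lift of $\Y\to X$ to $\X$ which is defined away from codimension two extends uniquely, by purity; see \cite[Theorem 4.6]{FMN} and \cite[\S4.1]{IO}. The resulting morphism $\Y\to\X$ has invertible Jacobian in codimension one, hence everywhere. It is therefore \'etale. Thus $f$ is finite and birational, so it is an isomorphism. Extending the lift of $f^{-1}$ in the same way gives an inverse to $\Y\to\X$.
\end{proof}

\subsection{Reconstruction: Strong form}\label{subsec-strong}

\begin{proof}[Proof of Corollary \ref{intro-cor}]
By \cite[Theorem 1.6]{IO}, condition (ii) says that every autoequivalence of $D(\X)$ is standard. So (i) implies (ii). Lemma \ref{lem-junior} and Theorem \ref{thm-twist} show that (ii) implies (iii). If (ii) holds, then (iii) and Theorem \ref{thm-partner} show that every partner of $\X$ is isomorphic to $\X$. Hence every equivalence is standard, which is (i).

Now let $\dim\X\le3$, and let $g\ne1$ belong to $G_x\cap\SL(V_x)$. The ages of $g$ and $g^{-1}$ are positive integers. Their sum is the number of eigenvalues of $g$ different from $1$, which is at most three. So one of these elements is junior, and (iii) implies (iv). When the coarse space is a scheme, (iv) implies (i) by \cite[Theorem 1.7]{IO}.
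\end{proof}

\subsection{Examples}\label{subsec-ex}

\begin{example}
The stacky point of $\mathcal P(1,1,n)$ has stabilizer $\mu_n$, acting by scalars on $\C^2$. For $n$ even, $-1$ is junior, so $\Loc(\mathcal P(1,1,n))$ is infinite. This answers the question at the end of \cite[\S4.7]{IO}.

More generally, let $\X=\mathcal P(a_0,\dots,a_m)$ with $1\le m\le3$ and $\gcd(a_0,\dots,a_m)=1$. By Corollary \ref{intro-cor} and \cite[\S4.6]{IO}, every autoequivalence of $D(\X)$ is standard if and only if $\sum a_i$ is prime to each $a_j$.
\end{example}

\begin{example}
For $g\ge3$, the moduli stack $\overline{\mathcal M}_g$ is an orbifold. Take a stable curve with an elliptic tail of $j$-invariant zero. An automorphism of order three of the tail acts on the deformation space with eigenvalues $(\zeta_3,\zeta_3^2,1,\dots,1)$; see \cite{HM}. It is junior, so $D(\overline{\mathcal M}_g)$ has a non-standard autoequivalence of infinite order.
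\end{example}

\begin{example}
Let $M$ be a smooth projective variety of dimension $d\ge3$ with ample or anti-ample canonical bundle, and let $\X=[M^m/\mathfrak S_m]$ with $m\ge2$. A permutation with $\ell$ cycles has age $d(m-\ell)/2$ at each of its fixed points, so there is no junior element. By Theorem \ref{thm-partner}, the only orbifold derived equivalent to $\X$ is $\X$ itself. In particular, $D(\X)$ is not the derived category of a smooth proper variety. Note that for $d$ even all stabilizers act trivially on $\omega_\X$.
\end{example}

\begin{example}\label{ex-terminal}
Let $\Gamma=Q_8\times\mu_3$ act on $A=\C^2$, where the quaternion group acts by its irreducible representation and $\mu_3$ acts by scalars. The eigenvalues of any element $g\ne1$ are twelfth roots of unity different from $1$. Put $V=A\oplus A^\vee$.

Since $-1\in\Gamma$, the algebra $(\wedge^\bullet V)^\Gamma$ vanishes in odd degrees. We have
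\[
\wedge^2V=\det A\oplus(A\otimes A^\vee)\oplus\det A^\vee.
\]
As $\det A$ is non-trivial and $A$ is irreducible, the invariants here are spanned by the standard symplectic bivector. Thus $\Gamma$ is twisting of type (P).

Let $\X=[\mathbb P(V\oplus\C)/\Gamma]$, a Fano orbifold of dimension four. At the origin of $V$, every $g\ne1$ has age $2$. Any other fixed point of $g$ is an eigenline in $V$ with some eigenvalue $\lambda\ne1$. There $g$ acts on the tangent space with determinant $\lambda^{-5}\ne1$. So $\X$ has no junior element.

By Theorem \ref{thm-partner}, $\X$ has no other Fourier--Mukai partner among orbifolds. By Theorem \ref{thm-twist}, the group $\Loc(\X)$ is nevertheless infinite. Products with projective spaces give such examples in every dimension at least four.
\end{example}

We do not know whether twisting subgroups account for every failure of strong reconstruction.

\begin{question}
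Let $\X$ be an orbifold of dimension at least four with nowhere torsion canonical bundle. If no stabilizer of $\X$ contains a twisting subgroup, is $\Loc(\X)$ trivial?
\end{question}

\end{document}
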